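\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\NL}{\mathcal{NL}}
\newcommand{\p}{\partial}
\newcommand{\Ds}{(D'')^*}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ob}{ob}
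\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Dol}{\mathrm{Dol}}

\title[A pointwise characterization of the non-abelian Noether--Lefschetz locus]{Energy of isomonodromic Higgs bundles and a pointwise characterization of the non-abelian Noether--Lefschetz locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D07, 14C30, 58E20}

\begin{document}

\begin{abstract}
Hu--Sun--Yang--Zuo proved that the isomonodromic deformation of a polarized complex variation of Hodge structures in a projective family remains a variation of Hodge structures along every subvariety through the initial point on which its Higgs bundles vary holomorphically. We replace holomorphicity by a condition on a single fiber. Near the non-abelian Noether--Lefschetz locus, the isomonodromic Higgs bundle is graded if and only if it is nilpotent, if and only if $\tr\theta^2=0$. This holds for polarized K\"ahler families and for quasi-projective families with a normal crossing compactification, and we answer the question of Esnault--Kerz in the same generality.

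The proof rests on an asymptotic formula: the energy of the harmonic metric exceeds its initial value by twice the squared norm of a holomorphic obstruction class. We also show that the corresponding global statements are false, already over Teichm\"uller space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\gamma$ be a flat real section of a polarized variation of Hodge structures of weight $2k$, and suppose that $\gamma$ has type $(k,k)$ at a point $0$. Near $0$, the Hodge locus of $\gamma$ has two classical descriptions.
\begin{enumerate}
\item The first is {\it holomorphic}: by Griffiths transversality, the locus is cut out as a set by $h^{k-1,k+1}$ equations \cite[II, \S5.3]{Voi}.
\item The second is {\it metric}: the squared Hodge norm of $\gamma$ is a constant plus twice the squared norm of its components of type $(k+j,k-j)$ with $j$ odd. By transversality again, the locus is the set where this norm is minimal.
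\end{enumerate}
We prove non-abelian versions of both descriptions, and use them to recognize the non-abelian Noether--Lefschetz locus one fiber at a time.

\medskip
Let $S$ be a connected, simply connected complex manifold, and let $f:X\to S$ be a family with connected fibers of dimension $n$, of one of the following types.
\begin{itemize}
\item[(K)] $f$ is a proper holomorphic submersion, and the fibers carry smoothly varying K\"ahler forms $\omega_s$ with locally constant cohomology class.
\item[(Q)] $X=\overline X\setminus Z$, where $\overline X\to S$ is smooth and projective and $Z$ is a relative simple normal crossing divisor.
\end{itemize}
Let $\V$ be the local system of a polarized $\C$-VHS on $X_0$. It is semisimple, and we transport it isomonodromically to every fiber. On $X_s$ it has a pluriharmonic metric, unique up to flat automorphisms \cite{Cor}. In case (Q) we take the metric that is tame and purely imaginary, meaning that the residues of its Higgs field have purely imaginary eigenvalues; the same existence and uniqueness hold \cite{JZ,Moc}. Let $\theta_s$ be the Higgs field, and put
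\[
q_s:=\tr\theta_s^2\in H^0(X_s,\Sym^2\Omega^1_{X_s}).
\]
The {\it non-abelian Noether--Lefschetz locus} of Simpson \cite[\S12]{Sim97} is
\[
\NL:=\{s\in S\mid \V\text{ underlies a polarized $\C$-VHS on }X_s\}.
\]
At a point of $\NL$ the Higgs bundle is graded, so $\theta_s$ is nilpotent and $q_s=0$.

For a projective family, the Higgs bundles form a section $\sigma_{\Dol}$ of the relative Dolbeault moduli space. Simpson showed that $\NL$ is analytic and that $\sigma_{\Dol}$ is holomorphic on it. Esnault and Kerz asked about the converse, which was proved by Hu, Sun, Yang and Zuo.

\begin{theorem*}[{\cite[Theorem 1.2]{HSYZ1}}]
Let $X/S$ be smooth and projective. If $U\subset S$ is a connected closed analytic subvariety through $0$ and $\sigma_{\Dol}|_U$ is holomorphic, then $U\subset\NL$.
\end{theorem*}

A second proof, using the circle action, is given in \cite{HSYZ2}. Hu, Shi and Zuo \cite{HShZ} then showed that nilpotency also propagates along subvarieties on which $\sigma_{\Dol}$ is holomorphic. These arguments all need a complex subvariety carrying a holomorphic family of Higgs bundles. They leave open the following problem, in which the locus is a priori only real analytic.

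\begin{question}[{\cite[\S1.3]{HShZ}}]\label{q_nil}
Starting from a nilpotent Higgs bundle, what is the set of $s$ for which $\theta_s$ is nilpotent?
\end{question}

Our main theorem removes the holomorphicity hypothesis. For a graded initial Higgs bundle, it identifies the connected component of $0$ in this set with the connected component of $0$ in $\NL$.

\begin{thm}\label{thm_main}
Let $X/S$ be of type {\rm(K)} or {\rm(Q)}, and let $\V$ underlie a polarized $\C$-VHS on $X_0$. Then $\NL$ is a closed analytic subset of $S$, and the following hold.
\begin{enumerate}
\item For every $s$ in some open neighborhood of $\NL$,
\[
s\in\NL\iff\theta_s\text{ is nilpotent}\iff\tr\theta_s^2=0.
\]
In particular, every connected subset of $S$ which contains $0$ and on which $\tr\theta_s^2=0$ lies in $\NL$.
\item If $U\subset S$ is a connected closed analytic subvariety through $0$ along which $\tr\theta_s^2$ is holomorphic, then $U\subset\NL$.
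\end{enumerate}
\end{thm}

The hypothesis in (2) means that, for every holomorphic disc $\Delta\to U$, the $q_s$ form a holomorphic section of $\Sym^2\Omega^1_{X_\Delta/\Delta}$. Since the Hitchin map is a morphism \cite[\S6]{Sim94}, this holds whenever $\sigma_{\Dol}|_U$ is holomorphic. Thus (2) contains the theorem of \cite{HSYZ1} and extends it to K\"ahler and to non-compact fibers. We assume neither irreducibility nor quasi-unipotence of the local monodromy.

Both parts follow from a formula for the {\it energy}
\[
E(s):=\int_{X_s}i\tr(\theta_s\wedge\theta_s^*)\wedge\frac{\omega_s^{n-1}}{(n-1)!}.
\]
Let $H^{-1,2}$ be the finite-dimensional space of harmonic $\End\V$-valued one-forms on $X_0$ of Hodge type $(-1,2)$, with its $L^2$ norm; see \S\ref{sec_harm}. If $X_0$ is compact, it is the $(-1,2)$-component of $H^1(X_0,\End\V)$.

\begin{thm}\label{thm_energy}
Suppose that $X/S$ is of type {\rm(K)}, or of type {\rm(Q)} with $n=1$. There are a coordinate ball $B$ centered at $0$ and a holomorphic map $\kappa:B\to H^{-1,2}$ such that $\NL\cap B=\kappa^{-1}(0)$ and
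\begin{equation}\label{eq_energy}
E(s)=E(0)+2\|\kappa(s)\|^2\bigl(1+O(|s|)\bigr).
\end{equation}
For $s\in B$ we have $E(s)\ge E(0)$, and
\[
s\in\NL\iff E(s)=E(0)\iff dE(s)=0.
\]
\end{thm}

In particular $\NL$ has codimension at most $\dim H^{-1,2}$ at $0$. Over Teichm\"uller space, $E$ is plurisubharmonic by Toledo \cite{Tol}, and its Levi form was computed by To\v si\'c \cite{Tos} and Collier--Toulisse--Wentworth \cite{CTW}. For closed curves and irreducible $\V$, these results combined with \cite{HSYZ1} also lead to Theorem~\ref{thm_main}(2). The Levi form, however, says nothing about the growth of $E$ in its null directions, whereas \eqref{eq_energy} determines the leading term of $E-E(0)$ along every arc. It shows that an equivariant minimal surface coming from a $\C$-VHS of any weight is a local minimum of the energy. General equivariant minimal surfaces can be unstable \cite{SaSm}.

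\medskip
One would like to take the neighborhoods in both theorems to be all of $S$. For variations of weight one, $E\ge E(0)$ does hold globally, because holomorphic maps minimize energy \cite{Lic}. In general both global statements fail. Let $\mathcal T_g$ be the Teichm\"uller space of the closed surface $\Sigma_g$.

\begin{thm}\label{thm_sharp}
Let $X/S$ be the universal curve over $\mathcal T_g$.
\begin{enumerate}
\item For some $g$ there is an irreducible $\mathrm{SU}(2,1)$-local system such that $\NL\ne\emptyset$ and $\theta_s$ is nilpotent at some point $s\notin\NL$.
\item For every $N$ there are $g$ and an irreducible local system defined over $\mathbb Z$ such that $E$ takes at least $N$ distinct positive values on $\NL$, while $\inf_{\mathcal T_g}E=0$.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{thm_energy} has three steps.
\begin{enumerate}
\item[(i)] We deform the Hodge filtration holomorphically by Kuranishi's method. A non-abelian form of the classical transversality argument shows that the obstruction is dominated by its component $\kappa$ of type $(-1,2)$ (Proposition~\ref{prop_ob}).
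\item[(ii)] The deformed filtration and the polarization define a metric which is harmonic up to an error $O(|s|\|\kappa\|)$ (Lemma~\ref{lem_tension}).
\item[(iii)] A Chern--Weil identity, which in weight one is that of \cite{Lic}, expresses the energy of this metric as $E(0)$ plus an indefinite sum of squares. By (i), the positive terms dominate (Proposition~\ref{prop_energy}).
\end{enumerate}
Theorem~\ref{thm_main} follows because $\p E$ is linear in $q_s$. The analysis needed at punctures is placed in Appendix~\ref{sec_app}. We do not treat non-reduced subspaces of $S$.

\section*{Notations}
\begin{itemize}
\item $\A^k$ and $\A^{a,b}$ denote differential forms on $X_0$. Brackets are graded commutators. For an endomorphism-valued form, $*$ is the adjoint for the Hodge metric $h_0$ combined with conjugation of forms.
\item $B$ is a coordinate ball centered at $0\in S$, shrunk whenever necessary. Constants $C$, and those implied by $O(\cdot)$, do not depend on $s\in B$.
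\item We use the Bochnak--\L ojasiewicz inequality \cite{BL}: a real analytic function $\varphi$ with $\varphi(0)=0$ satisfies
\[
|\varphi(s)|\le C|s|\,|d\varphi(s)|\quad\text{near }0.\tag{BL}
\]
\end{itemize}

\section{Isomonodromic deformation and the harmonic metric}\label{sec_setup}

This section sets up the harmonic theory and compares $E(s)$ with the energy of an approximately harmonic metric. Until the end of Section~\ref{sec_energy}, we assume that $\V$ is {\it irreducible} and that $X/S$ is either of type (K) or a family of punctured curves.

\subsection{Deformation of the fiber}
Choose a smooth trivialization $X|_B\cong X_0\times B$ in which every $\{x\}\times B$ is a complex submanifold \cite[I, Proposition 9.5]{Voi}. The $(1,0)$-forms of $X_s$ are then the forms $a+\iota_{\mu(s)}a$ with $a\in\A^{1,0}$. Here $\mu(s)\in\A^{0,1}(T_{X_0})$ is holomorphic in $s$, $\mu(0)=0$, and $\iota_\mu:\A^{a,b}\to\A^{a-1,b+1}$ is the contraction derivation.

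For punctured curves we arrange that all $\mu(s)$ are supported in one compact set. To do so, represent a basis of $H^1(\overline X_0,T(-Z_0))$ by compactly supported Beltrami differentials. Their small linear combinations form a versal deformation of the pointed curve, which we pull back to $B$. We fix a K\"ahler form $\omega_0$ equal to $y^{-2}dx\wedge dy$ on each cusp $\{x+iy\mid y\ge1\}/\mathbb Z$, put $\omega_s=\omega_0$, and extend $y$ to a positive smooth function on $X_0$. In case (K) we put $y=1$.

Let $\pi_s'$ and $\pi_s''$ be the projections of one-forms to their $(1,0)$- and $(0,1)$-parts on $X_s$. Let $\Lambda_s$ be contraction with $\omega_s$, and set $\Omega_s=\omega_s^{n-1}/(n-1)!$. The $L^2$ norm $\|\cdot\|_s$ of an endomorphism-valued one-form, taken with respect to $h_0$ and $\omega_s$, satisfies
\begin{equation}\label{eq_norm}
i\int\tr(a\wedge a^*)\wedge\Omega_s=\|\pi_s'a\|_s^2-\|\pi_s''a\|_s^2.
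\end{equation}

\subsection{Harmonic theory on the central fiber}\label{sec_harm}
Let $(V,D)$ be the smooth flat bundle of $\V$, with Hodge decomposition $V=\bigoplus V^p$, Hodge filtration $F^\bullet$, and flat polarization $Q=\bigoplus(-1)^ph_0|_{V^p}$. Write
\[
D=\nabla+\Psi,\qquad\nabla=\p+\bar\p,\qquad\Psi=\theta+\theta^*,\qquad D'=\p+\theta^*,\qquad D''=\bar\p+\theta.
\]
Let $\End^j=\bigoplus_p\Hom(V^p,V^{p+j})$. An $(a,b)$-form with values in $V^j$ or $\End^j$ is said to have {\it degree} $j$ and {\it weight} $a+j$. Subscripts such as $j$, ${<}0$ and ${\le}{-2}$ select components by weight. The operator $D''$ preserves weights, and $D'$ raises them by one.

The K\"ahler identities $\Ds=-i[\Lambda_0,D']$ and $(D')^*=i[\Lambda_0,D'']$ hold \cite[\S2]{Sim92}. Put $\square=[D'',\Ds]$. For a section $u$ of $\End V$ they give
\begin{equation}\label{eq_kahler}
\square u=\Ds Du=-i\Lambda_0D'D''u=\tfrac12D^*Du.
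\end{equation}

On a punctured curve $\Psi$ is bounded, by the Schwarz lemma for period maps \cite[\S2]{SS}. Its covariant derivatives are then bounded by elliptic regularity. We define H\"older norms as suprema of the usual norms over unit balls in the universal cover. For $\delta>0$ we consider the following Banach spaces of $\End V$-valued forms:
\begin{gather*}
\cC:=\{a\in\A^1\mid y^\delta a\in C^{1,1/2}\},\qquad
\cR^k:=\{a\in\A^k\mid y^\delta a\in C^{0,1/2}\},\\
\cB:=\{u\in\A^0\mid u\in C^{2,1/2},\ \nabla u\in\cC,\ [\Psi,u]\in\cC\}.
\end{gather*}
In case (K) these are ordinary H\"older spaces. All of them are stable under $*$ and under taking components. The space $\cB$ is a unital Banach algebra, the others are bimodules over it, and $D',D'':\cB\to\cC$ are bounded.

\begin{proposition}\label{prop_linear}
For a suitable $\delta>0$, the following hold for trace-free forms.
\begin{enumerate}
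\item $\square:\cB\to\cR^0$ is an isomorphism.
\item The space $\cH:=\{a\in\cC\mid D''a=0,\ \Ds a=0\}$ is finite-dimensional and is killed by $D'$. There is a bounded projection $H:\cC\to\cH$ which preserves weights and satisfies
\[
\|a-Ha\|_{\cC}\le C\bigl(\|D''a\|_{\cR^2}+\|\Ds a\|_{\cR^0}\bigr).
\]
\end{enumerate}
\end{proposition}

In case (K) this is Hodge theory together with the Schauder estimates, since $\V$ has no non-zero trace-free endomorphism. Punctured curves are treated in Appendix~\ref{sec_app}. We put $H^{-1,2}:=\cH_{-1}$. For reducible $\V$ only the direct sum of these spaces over the irreducible summands will be used.

\subsection{The harmonic metric and its energy}
For $r\in\cB$ near $1$ with $\det r=1$, write the flat connection $D^r:=r^{-1}\circ D\circ r$ as $\nabla^r+\Psi^r$, with $\nabla^r$ unitary and $\Psi^r$ Hermitian for $h_0$. Define
\[
\tau(s,r):=i\Lambda_s\nabla^r(\pi_s''\Psi^r)\in\cR^0,\qquad\cE(s,r):=\|\pi_s'\Psi^r\|_s^2.
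\]
These are, up to normalization, the tension and the energy of the metric $h_0(r^{-1}\cdot,r^{-1}\cdot)$ on $(V,D)$ over $X_s$. Flatness gives $\nabla^r\Psi^r=0$, so $\tau$ is Hermitian. It is trace-free because $\det r=1$. If $\tau(s,r)=0$, then $r$ is a critical point of $\cE(s,\cdot)$. Here and below, Stokes' theorem applies to bounded forms on a punctured curve, because the horocycles have length $1/y\to0$.

\begin{lemma}\label{lem_approx}
The function $E$ is real analytic near $0$. If $s\mapsto r_s\in\cB$ is real analytic, with $r_0=1$ and $\det r_s=1$, then
\[
E(s)=\cE(s,r_s)+O\bigl(\|\tau(s,r_s)\|_{\cR^0}^2\bigr).
\]
\end{lemma}

\begin{proof}
Consider the equation $\tau(s,r_se^w)=0$ for trace-free Hermitian $w\in\cB$. At $(s,w)=(0,0)$, the variations of $\nabla^r$ and $\Psi^r$ in the direction $w$ are $[\Psi,w]$ and $\nabla w$. So the linearization is $i\Lambda_0D'D''w=-\square w$. By Proposition~\ref{prop_linear} and the implicit function theorem, there is a unique small solution $w_s$. It is smooth in $s$, and $\|w_s\|\le C\|\tau(s,r_s)\|$.

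The resulting harmonic metric is the one defining $\theta_s$. Indeed, on a punctured curve its Higgs field is bounded with respect to $\omega_0$, hence tame with nilpotent residues. Thus $E(s)=\cE(s,r_se^{w_s})$. Taylor expansion at the critical point $w_s$ gives the estimate.

For punctured curves, the equation and $\cE$ are real analytic in $(s,w)$, so $E$ is real analytic. In case (K) the harmonic metric is pluriharmonic, that is, the whole two-form $\nabla^r(\pi_s''\Psi^r)$ vanishes. Hence $w_s$ also solves the equation obtained by replacing $\Lambda_s$ with $\Lambda_0$. That equation is real analytic and has the same linearization, so $w_s$ is real analytic. Finally $\tr(\theta_s\wedge\theta_s^*)$ is closed, so $E(s)$ can be computed with $\Omega_0$ in place of $\Omega_s$.
\end{proof}

The next lemma is the classical first variation formula; compare \cite[\S5]{CTW}.

\begin{lemma}\label{lem_first}
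If $q_s=0$, then $dE(s)=0$. If $q$ is holomorphic along a holomorphic disc in $B$, then $E$ is harmonic on that disc. Both assertions also hold for direct sums of irreducible variations.
\end{lemma}

\begin{proof}
Let $t$ be the coordinate of a disc in $B$, and differentiate $E=\cE(t,e^{w_t})$. The variation of the metric contributes nothing, since the metric is critical. The variation of $\Omega_t$ is exact and also contributes nothing. Put $\nu=\p_t\pi_t'=-\p_t\pi_t''$. This tensor kills $(0,1)$-forms and sends a $(1,0)$-form $a$ to $\pi_t''\iota_{\p_t\mu}a$. Up to sign, it represents the Kodaira--Spencer class of $X_t$. Discarding a term of type $(0,2)$, we get
\begin{equation}\label{eq_first}
\p_tE=i\int_{X_t}\tr(\nu\theta_t\wedge\theta_t)\wedge\Omega_t.
\end{equation}
This formula is additive in $\V$, and its integrand is a contraction of $\nu$ with $q_t$. The first assertion follows.

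Suppose that $q$ is holomorphic. In case (K), the classes of $\tr(\nu\theta_t\wedge\theta_t)$ form a holomorphic section of $R^1f_*\Omega^1_{X_\Delta/\Delta}=F^1/F^2$, where $F^\bullet$ is the Hodge filtration on $H^2(X_t)$. Pairing with $[\Omega_t]$ is a flat functional that kills $F^2$, so $\p_tE$ is holomorphic. For punctured curves, the integrand is the contraction of $\p_t\mu$ with $q_t$. It has fixed compact support and is holomorphic in $t$ at each point of $X_0$. Again $\p_tE$ is holomorphic.
\end{proof}

\section{Obstruction classes of the Hodge filtration}\label{sec_ob}

We now try to deform the Hodge filtration to $X_s$. The main result of this section is Proposition~\ref{prop_ob}, which shows that the failure to do so is measured by a single harmonic form of weight $-1$.

\subsection{The defect of a filtration}
For $u\in\cB_{<0}$ put $g=1+u$, and let $G=e^{\iota_{\mu(s)}}g$ act on $V$-valued forms. The operator $\widetilde D:=G^{-1}DG$ has square zero, and it satisfies the Leibniz rule with respect to $e^{-\iota_\mu}d\,e^{\iota_\mu}$. The latter operator does not lower weights, because $e^{\iota_\mu}$ carries the Hodge filtration on the forms of $X_0$ to that of $X_s$. On sections,
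\[
\widetilde D=(1-\iota_\mu)\bigl(D+g^{-1}(Dg)\bigr).
\]
Therefore $\widetilde D=P+\Phi$, where $P$ does not lower weights and
\begin{equation}\label{eq_Phi}
\Phi=\Phi(s,u):=\bigl\{(1-\iota_\mu)\bigl(g^{-1}(Dg)\bigr)\bigr\}_{<0}-\iota_\mu\theta\ \in\ \cC_{<0}.
\end{equation}
On sections we have $D^g-(1+\iota_\mu)\Phi=(1+\iota_\mu)P$. Hence
\begin{equation}\label{eq_griffiths}
\bigl(D^g-(1+\iota_\mu)\Phi\bigr)\A^0(F^p)\subset\A^1(F^p)+\pi_s'\A^1(F^{p-1}).
\end{equation}
So $\Phi$ measures how far $gF^\bullet$ is from being holomorphic and Griffiths transverse on $X_s$.

The map $(s,u)\mapsto\Ds\Phi(s,u)\in\cR^0_{<0}$ is holomorphic. By \eqref{eq_kahler}, its derivative in $u$ at the origin is $\square$. The implicit function theorem gives a holomorphic map $u:B\to\cB_{<0}$ with $u(0)=0$ and
\begin{equation}\label{eq_gauge}
\Ds\Phi(s,u(s))=0.
\end{equation}
From now on $g$, $P$ and $\Phi$ are evaluated at $u(s)$. The operator $[P,\cdot\,]-D$ is the sum of a first order operator with compactly supported coefficients of size $O(|s|)$ and the bracket with an element of $\cC$ of size $O(|s|)$. Thus
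\begin{equation}\label{eq_P}
[P,\cdot\,]=D+O(|s|)\quad\text{as operators }\cB\to\cC\text{ and }\cC\to\cR^2.
\end{equation}
We define holomorphic maps
\[
\ob:=H\Phi:B\to\cH_{<0},\qquad\kappa:=\ob_{-1}:B\to H^{-1,2}.
\]

\subsection{The dominant grading piece}

\begin{proposition}\label{prop_ob}
We have $\Phi(s)=\kappa(s)+O(|s|\,\|\kappa(s)\|)$ in $\cC$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} $\Phi=\ob+O(|s|\|\ob\|)$. The part of negative weight of the identity $\widetilde D^2=0$ is
\[
([P,\Phi]+\Phi\wedge\Phi)_{<0}=0.
\]
By \eqref{eq_P} and $\Phi=O(|s|)$, this gives $\|(D\Phi)_{<0}\|\le C|s|\|\Phi\|$. Put $\Phi^\perp=\Phi-H\Phi$. Since $D'$ kills $\cH$, we have $(D\Phi)_j=D''\Phi_j+D'\Phi^\perp_{j-1}$. By Proposition~\ref{prop_linear} and \eqref{eq_gauge},
\[
\|\Phi_j^\perp\|\le C\|D''\Phi_j\|\le C\bigl(|s|\|\Phi\|+\|\Phi^\perp_{j-1}\|\bigr)\qquad(j<0).
\]
Induction from the lowest weight yields $\|\Phi^\perp\|\le C|s|\|\Phi\|$. For small $s$ this implies $\|\Phi\|\le C\|\ob\|$, and the claim follows.

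\textbf{Step 2:} $\|d\ob_{\le-2}\|\le C\|\ob\|$. Let a dot denote one of the derivatives $\p/\p s_k$. The operators $\iota_\mu$, $\iota_{\dot\mu}$ and $g$ commute with one another. Hence $G^{-1}\dot G=\iota_{\dot\mu}+b$, where $b=g^{-1}\dot g$ is bounded in $\cB_{<0}$. As $D$ does not depend on $s$,
\[
\dot P+\dot\Phi=[P+\Phi,\ \iota_{\dot\mu}+b].
\]
Take the components of weight at most $-2$. Neither $\dot P$ nor $[P,\iota_{\dot\mu}+b_{-1}]$ contributes, because $\iota_{\dot\mu}$ has weight $-1$. With $c=b_{\le-2}$, we obtain
\begin{equation}\label{eq_dot}
\dot\Phi_{\le-2}=[P,c]_{\le-2}-\iota_{\dot\mu}\Phi+[\Phi,b]=(Dc)_{\le-2}+O\bigl(|s|\|c\|+\|\Phi\|\bigr).
\end{equation}
Apply $\Ds$. By \eqref{eq_gauge} and \eqref{eq_kahler}, we get $\square c=O(|s|\|c\|+\|\Phi\|)$. Proposition~\ref{prop_linear} then gives $\|c\|\le C\|\Phi\|$. Substituting this in \eqref{eq_dot} and applying $H$ proves the claim.

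\textbf{Step 3.} Apply (BL) to the real coordinates of $\ob_{\le-2}$. By Step 2, $\|\ob_{\le-2}\|\le C|s|\|\ob\|$. Thus $\ob=\kappa+O(|s|\|\kappa\|)$, and Step 1 finishes the proof.
\end{proof}

\begin{remark}
Differentiating \eqref{eq_Phi} at $0$ gives $\dot\kappa(0)=-H(\iota_{\dot\mu}\theta)$. So $d\kappa(0)$ is, up to sign, the composite of the Kodaira--Spencer map with $\theta_*$ that appears in the tangent space formula of \cite{HSYZ1}.
\end{remark}

\section{The energy and a unitary gauge transformation}\label{sec_energy}

In this section we turn the filtration $gF^\bullet$ into a metric and compute its tension and its energy. The outcome is Proposition~\ref{prop_energy}. Throughout we write
\[
\epsilon:=|s|\,\|\kappa(s)\|,\qquad\kappa=\alpha+\beta,\quad\alpha\in\A^{0,1}(\End^{-1}),\quad\beta\in\A^{1,0}(\End^{-2}).
\]
Note that $\|\kappa\|^2=O(\epsilon)$.

Let $\dagger$ denote the $Q$-adjoint, so that $\xi^\dagger=(-1)^j\xi^*$ on $\End^j$. As a real Banach space, $\cB$ is the direct sum of $\{\xi-\xi^\dagger\mid\xi\in\cB_{<0}\}$ and $\cB_{\ge0}$. Applying the inverse function theorem to the product of the two exponential maps, we get a real analytic factorization
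\[
g=r_sp_s,\qquad r_0=p_0=1.
\]
Here $r_s$ is $Q$-unitary with determinant $1$, and $p_s$ preserves $F^\bullet$. Decompose by degree:
\[
D^{r_s}=\nabla^{(0)}+\sum_{j\ne0}A^{(j)},\qquad A^{(j)}\in\A^1(\End^j).
\]
This connection preserves $Q$. So $\nabla^{(0)}$ is $h_0$-unitary and $A^{(j)}=(-1)^{j+1}(A^{(-j)})^*$, whence
\begin{equation}\label{eq_parity}
\nabla^{r_s}=\nabla^{(0)}+\sum_{j\ne0\text{ even}}A^{(j)},\qquad\Psi^{r_s}=\sum_{j\text{ odd}}A^{(j)}.
\end{equation}
Conjugating \eqref{eq_griffiths} by $p_s$ shows that $D^{r_s}-p_s\bigl((1+\iota_\mu)\Phi\bigr)p_s^{-1}$ has no component of degree $\le-2$, and that its component of degree $-1$ is killed by $\pi_s''$. By Proposition~\ref{prop_ob}, the subtracted form equals $\kappa+O(\epsilon)$. Therefore, in $\cC$,
\begin{equation}\label{eq_A}
\pi_s''A^{(-1)}=\alpha+O(\epsilon),\qquad A^{(-2)}=\beta+O(\epsilon),\qquad A^{(-j)}=O(\epsilon)\quad(j\ge3).
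\end{equation}

\begin{lemma}\label{lem_tension}
We have $\tau(s,r_s)=O(\epsilon)$ in $\cR^0$.
\end{lemma}

\begin{proof}
By \eqref{eq_parity}, $\tau$ has components of odd degree only. Since it is Hermitian, it suffices to bound those of negative degree. By \eqref{eq_parity} and \eqref{eq_A},
\[
\nabla^{r_s}=\nabla^{(0)}+\beta-\beta^*+O(\epsilon),\qquad\pi_s''\Psi^{r_s}=\pi_s''A^{(1)}+\alpha+O(\epsilon).
\]
Moreover $\nabla^{(0)}-\nabla$, $\pi_s''A^{(1)}-\theta^*$ and $\Lambda_s-\Lambda_0$ are $O(|s|)$. The term $\nabla^{(0)}(\pi_s''A^{(1)})$ has degree $1$. So the part of $\tau$ of negative degree is
\[
i\Lambda_0\bigl(\p\alpha+[\theta^*,\beta]\bigr)+O(\epsilon)=i\Lambda_0D'\kappa+O(\epsilon).
\]
Finally $D'\kappa=0$, because $\kappa\in\cH$.
\end{proof}

\begin{proposition}\label{prop_energy}
Formula \eqref{eq_energy} holds, and $\kappa(s)=0$ implies $s\in\NL$.
\end{proposition}

\begin{proof}
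If $\kappa(s)=0$, then \eqref{eq_A} gives $D^{r_s}=\nabla^{(0)}+A^{(-1)}+(A^{(-1)})^*$, with $A^{(-1)}$ of type $(1,0)$ on $X_s$. This is a $\C$-VHS polarized by $Q$.

To compute the energy, let $Y$ act on $V^p$ as multiplication by $p$. The degree zero part of the flatness equation is $(\nabla^{(0)})^2=-\sum_{j>0}[A^{(j)},A^{(-j)}]$. Since $[Y,A^{(j)}]=jA^{(j)}$, it follows that
\[
\tr\bigl(Y(\nabla^{(0)})^2\bigr)=\sum_{j>0}(-1)^{j+1}j\,\tr\bigl(A^{(-j)}\wedge(A^{(-j)})^*\bigr).
\]
The left side differs from its value $\tr(\theta\wedge\theta^*)$ at $s=0$ by the differential of the bounded form $\tr(Y(\nabla^{(0)}-\nabla))$. Integrate against $i\Omega_s$, and use \eqref{eq_norm} and $[\Omega_s]=[\Omega_0]$:
\[
E(0)=\sum_{j>0}(-1)^{j+1}j\,\bigl(\|\pi_s'A^{(-j)}\|_s^2-\|\pi_s''A^{(-j)}\|_s^2\bigr).
\]
On the other hand, \eqref{eq_parity} gives
\[
\cE(s,r_s)=\sum_{j>0\text{ odd}}\bigl(\|\pi_s'A^{(-j)}\|_s^2+\|\pi_s''A^{(-j)}\|_s^2\bigr).
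\]
In the difference, the term $\|\pi_s'A^{(-1)}\|_s^2$ cancels. By \eqref{eq_A}, the forms $\pi_s''A^{(-2)}$ and $A^{(-j)}$ for $j\ge3$ are $O(\epsilon)$. Hence
\begin{align*}
\cE(s,r_s)-E(0)&=2\|\pi_s''A^{(-1)}\|_s^2+2\|\pi_s'A^{(-2)}\|_s^2+O(\epsilon^2)\\
&=2\|\alpha\|_0^2+2\|\beta\|_0^2+O(|s|\|\kappa\|^2).
\end{align*}
By Lemmas~\ref{lem_approx} and \ref{lem_tension}, $E(s)=\cE(s,r_s)+O(\epsilon^2)$. This proves \eqref{eq_energy}.
\end{proof}

\section{Proof of Theorems~\ref{thm_main} and \ref{thm_energy}}

We first deduce Theorem~\ref{thm_energy}. We then show that $\NL$ is closed, and reduce case (Q) to curves.

By \cite[Proposition 1.13]{Del}, a polarized $\C$-VHS on a fiber is a direct sum of polarized variations with irreducible local systems. Write $\V=\bigoplus\V_k$ accordingly. Then $\NL$ is the intersection of the loci of the $\V_k$, while $E$ and $q$ are the sums of the corresponding objects for the $\V_k$.

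\begin{proof}[Proof of Theorem~\ref{thm_energy}]
Let $\kappa$ be the direct sum of the maps attached to the $\V_k$. Summing Proposition~\ref{prop_energy} over $k$ gives \eqref{eq_energy}. After shrinking $B$, we have $E(s)-E(0)\ge\|\kappa(s)\|^2$. Since $E$ is real analytic, (BL) gives $E(s)-E(0)\le C|s|\,|dE(s)|$. Together with Lemma~\ref{lem_first} and Proposition~\ref{prop_energy}, this yields, for $s\in B$,
\begin{equation}\label{eq_cycle}
\begin{aligned}
s\in\NL&\Rightarrow\theta_s\text{ nilpotent}\Rightarrow q_s=0\Rightarrow dE(s)=0\\
&\Rightarrow E(s)=E(0)\Rightarrow\kappa(s)=0\Rightarrow s\in\NL.
\end{aligned}
\end{equation}
So all these conditions are equivalent.
\end{proof}

The next lemma uses the compactness argument of \cite{Del}.

\begin{lemma}\label{lem_closed}
In cases {\rm(K)} and {\rm(Q)}, the set $\NL$ is closed.
\end{lemma}

\begin{proof}
We may assume that $\V$ is irreducible. Let $s_k\in\NL$ converge to $s$, and trivialize the family smoothly near $s$. By irreducibility, the flat Hermitian form is unique up to a real scalar, and the indices of the non-zero Hodge bundles form an interval. After shifting indices and passing to a subsequence, the period maps $\phi_k$ therefore have the same target. By the Schwarz lemma applied to coordinate discs, they are locally uniformly Lipschitz.

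Let $h_k$ be the Hodge metrics at a base point. For each monodromy element $\gamma$, the Lipschitz bound gives $\gamma^*h_k\le C_\gamma h_k$. So the kernel of any limit of $h_k/\|h_k\|$ is monodromy invariant, hence zero. As $\det h_k$ is constant, the $h_k$ stay in a compact set of metrics. The values of the $\phi_k$ at the base point thus stay in a compact subset of the period domain. By Montel's theorem, a subsequence converges to an equivariant horizontal holomorphic map on the universal cover of $X_s$. Hence $s\in\NL$.
\end{proof}

The following is the quasi-projective form of \cite[Corollary 4.3]{Sim92}, with the same proof.

\begin{lemma}\label{lem_lef}
In case {\rm(Q)}, let $\overline C\subset\overline X_s$ be a smooth complete intersection curve of very ample divisors, transverse to $Z_s$. Put $C=\overline C\setminus Z_s$, and suppose that $\pi_1(C)\to\pi_1(X_s)$ is surjective. If $\V|_C$ underlies a polarized $\C$-VHS, then $s\in\NL$.
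\end{lemma}

\begin{proof}
The pluriharmonic metric restricts to a tame purely imaginary metric on $C$. By uniqueness, $\theta_s|_C$ is nilpotent. The eigenvalues of the residue of $\theta_s$ are constant along each component of $Z_s$, and $\overline C$ meets every component. So all these eigenvalues vanish.

Fix $\lambda$ of modulus one and of infinite order. Replacing $\theta_s$ by $\lambda\theta_s$ then gives another tame purely imaginary harmonic bundle. Its local system is isomorphic to $\V$ on $C$, hence on $X_s$. By uniqueness of the metric, there is a unitary automorphism, parallel for the Chern connection, which conjugates $\theta_s$ to $\lambda\theta_s$. Its eigenbundles give a Hodge decomposition, as in \cite[Lemma 4.1]{Sim92}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Any point of $\NL$ can serve as the base point $0$. By Lemma~\ref{lem_closed} and connectedness, it is enough to prove three statements near $0$: the set $\NL$ is analytic, the equivalences in (1) hold, and a subvariety $U$ as in (2) lies in $\NL$.

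Suppose first that Theorem~\ref{thm_energy} applies. The first two statements follow from \eqref{eq_cycle}. If the germ $(U,0)$ were not contained in $\NL$, there would be a holomorphic disc in $U\cap B$, centered at $0$, on which $\kappa\not\equiv0$. On this disc $E$ is harmonic by Lemma~\ref{lem_first}, and it has a minimum at the center. So $E$ is constant on the disc, contradicting \eqref{eq_cycle}.

In case (Q) with $n>1$, embed $\overline X$ in $\mathbb P^N\times S$ near $0$ and cut by a general linear subspace of codimension $n-1$. By the theorems of Bertini and Lefschetz, we get a family of curves $C_s\subset X_s$ near $0$ satisfying the hypotheses of Lemma~\ref{lem_lef}. By that lemma, the two families have the same locus $\NL$. The quadratic differential of $\V|_{C_s}$ is the restriction of $q_s$, so it vanishes, or varies holomorphically, whenever $q_s$ does. The three statements now follow from the case of curves.
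\end{proof}

\begin{remark}
Theorem~\ref{thm_main} also holds over a reduced singular base. Pull the family back to a resolution. Since the resolution is proper and surjective, analyticity of $\NL$ and its openness in $\{q=0\}$ descend. For (2), apply the theorem to resolutions of the irreducible components of $U$.
\end{remark}

\section{Proof of Theorem~\ref{thm_sharp}}

Both examples use branched covers to realize one local system at distant points of Teichm\"uller space.

\subsection{A nilpotent point outside the Noether--Lefschetz locus}
Let $M$ be a fake projective plane \cite{Mum}. It is a compact quotient of the ball $\mathbb B^2$ with $K_M$ ample, $K_M^2=9$ and $H^0(K_M)=0$. Choose a very ample power $L=K_M^m$, and sections $a\in H^0(L)$ and $b\in H^0(L^2)$ with smooth transverse zero loci. For small $t$ the curves
\[
C_t:=\{z\in L\mid z^2=b,\ tz=a\}\xrightarrow{\ \phi_t\ }M
\]
form a smooth family, of genus $g$ say. The curve $C_0$ is a double cover of $C:=\{a=0\}$. For $t\ne0$, $\phi_t$ embeds $C_t$ as the ample divisor $\{a^2=t^2b\}$.

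By the Lefschetz theorem, $\pi_1(\Sigma_g)$ surjects onto $\pi_1(M)\subset\mathrm{PU}(2,1)$. Since $\deg\phi_t^*K_M=18m$ is divisible by $3$, this map lifts to an irreducible representation $\rho$ in $\mathrm{SU}(2,1)$. On each $C_t$, $\rho$ underlies a $\C$-VHS with $\operatorname{rk}V^1=1$, $\Hom(V^1,V^0)=\phi_t^*T_M$ and $\theta=d\phi_t$.

\textbf{Step 1:} {\it every $\rho':\pi_1(\Sigma_g)\to\mathrm{SU}(2,1)$ close to $\rho$ has $\NL\ne\emptyset$.} Fix a small $t\ne0$ and take $C_t$ as the base point of $\mathcal T_g$. Let $N$ be its normal bundle in $M$. Then $H^1(N)$ is dual to $H^0(K_M|_{C_t})$. This space vanishes, because $H^0(K_M)=0$ and $H^1(K_M\otimes L^{-2})=0$ by Kodaira vanishing. Hence $H^1(T_{C_t})\to H^1(\phi_t^*T_M)$ is surjective.

Represent $\rho'$ by a $Q$-unitary flat connection close to $D$. Consider the equation in $(s,u)$, with values in $\A^{0,1}(\End^{-1})$, which says that $(1+u)V^1$ is holomorphic on $X_s$ for this connection. For $\rho'=\rho$ it is $\Phi(s,u)=0$, whose linearization $(\dot s,u)\mapsto\bar\p u-\iota_{\dot\mu}\theta$ is Fredholm and, as just shown, surjective. By the implicit function theorem, it has a small solution for $\rho'$ near $\rho$. The resulting holomorphic line subbundle is $Q$-definite, so it defines a polarized $\C$-VHS.

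\textbf{Step 2:} {\it some such $\rho'$ is nilpotent but not graded on $C_0$.} A non-zero section of $K_C$ gives a non-zero map
\[
\psi:\phi_0^*T_M\xrightarrow{\ da\ }\phi_0^*L\longrightarrow\phi_0^*(L|_C\otimes K_C)=K_{C_0},\qquad\psi\circ d\phi_0=0.
\]
View it as a map $V^0\to V^1\otimes K_{C_0}$, and put $\theta_c=\theta+c\psi$. For small $c\ne0$ this Higgs field is stable, and $\theta_c^2=c\,\theta\psi\ne0$ while $\theta_c^3=0$. It is off-diagonal, so its harmonic metric makes $V^1$ and $V^0$ orthogonal. Therefore its monodromy $\rho_c$ lies in $\mathrm{SU}(2,1)$, and up to conjugation $\rho_c\to\rho$ as $c\to0$.

Rescaling $V^1$ gives $(V,\lambda\theta_c)\cong(V,\theta_{\lambda^2c})$ for $\lambda\in\C^*$. If $(V,\theta_c)$ were graded, it would be isomorphic to all these Higgs bundles. Since the moduli space of stable Higgs bundles is separated, it would then be isomorphic to their limit $(V,\theta)$. This is impossible, as $\theta^2=0\ne\theta_c^2$. Thus $\rho_c$ proves Theorem~\ref{thm_sharp}(1).\qed

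\subsection{Components of different energy}
Take a Lefschetz pencil of surfaces of large degree $d$ in $\mathbb P^3$. The local monodromies on primitive cohomology are reflections. So this variation of Hodge structures extends over the double cover $C\to\mathbb P^1$ branched at the $4(d-1)^3$ critical values. Its monodromy group $\Gamma$ has finite index in the orthogonal group of the primitive lattice \cite{Ebe,Bea}. The signature $(2h^{2,0},h^{1,1}-1)$ of this lattice has both entries tending to infinity with $d$. In particular the variation is irreducible and not unitary, so its energy $E_C$ is positive.

By Borel's theorem \cite{Bor}, the real cohomology of an arithmetic subgroup of an almost simple $\mathbb Q$-group is represented by invariant forms, in a range of degrees that tends to infinity with the $\mathbb Q$-rank. For a quadratic form of signature $(a,b)$, the $\mathbb Q$-rank is at least $\min(a,b)-2$, and the symmetric space has no non-zero invariant two-form when $a,b\ge3$. Hence $H_2(\Gamma,\mathbb Q)=0$ for large $d$. Choose $m\ge2$ that kills the image of $[C]$ in $H_2(\Gamma,\mathbb Z)$.

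To {\it stabilize} a homomorphism from a surface group means to add a handle on which it is trivial. We use the following theorem of Livingston and Zimmermann \cite{Liv,Zim}. If two surjections from closed oriented surface groups onto $\Gamma$ define the same class in $H_2(\Gamma,\mathbb Z)$, then after stabilizing both to a sufficiently large common genus they differ by an orientation-preserving homeomorphism.

For $k=1,\dots,N$, form a cover $C_k\to C$ of degree $km$ by cross-gluing a chain of copies of $C$ along disjoint slits. The map $\pi_1(C_k)\to\Gamma$ is surjective and has class zero. All its stabilizations again come from branched covers of degree $km$. Indeed, near a simple branch point we may replace the double cover of a disc with one branch point by the double cover with three, and this adds a trivial handle. In addition, choose a surjection onto $\Gamma$ that factors through the fundamental group of a handlebody. It has class zero, and its stabilizations also factor through handlebodies.

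For large $g$, these $N+1$ surjections therefore become a single surjection $\pi_1(\Sigma_g)\to\Gamma$. Its locus $\NL$ contains a branched cover of $C$ of degree $km$ for each $k\le N$, and the energy at that point is $kmE_C$.

On the other hand, the local system is pulled back from a wedge of circles, by a map which is constant outside $g$ disjoint annuli and depends only on the radial coordinate in each annulus. Pull back a fixed metric from the wedge of circles. For a complex structure in which these annuli are flat cylinders of modulus $R$, this metric has energy $O(1/R)$. Harmonic metrics minimize energy, so $\inf E=0$. This proves Theorem~\ref{thm_sharp}(2).\qed

\appendix
\section{Harmonic theory on a punctured curve}\label{sec_app}

We prove Proposition~\ref{prop_linear} for a punctured curve. Let $W$ be the bundle of trace-free endomorphisms of $V$. It is a polarized $\C$-VHS without non-zero global flat sections. Since $h_0$ is harmonic, the operator $L:=D^*D=2\square$ on sections of $W$ equals $\nabla^*\nabla+(\ad\Psi)^*\ad\Psi$. With $\Delta=d^*d$, we therefore have, in the weak sense,
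\begin{equation}\label{eq_kato}
\Delta|u|\le|Lu|,\qquad\text{and}\qquad\Delta|u|^2\le-|Du|^2\quad\text{if }Lu=0.
\end{equation}
We use the maximum principle in the following form: a subharmonic function on $\{y\ge Y\}/\mathbb Z$ which is $o(y)$ is bounded by its maximum on $\{y=Y\}$. Also, a bounded subharmonic function on $X_0$ is constant. So by \eqref{eq_kato}, $L$ is injective on bounded sections.

Fix a cusp. Let $T=T_{ss}e^N$ be the local monodromy on multivalued flat sections of $W$, and let $K=\ker(T-1)$ be the space of single-valued ones. Put $R_Y=\{Y\le y\le2Y\}/\mathbb Z$. The constants below do not depend on $Y\ge1$.

\begin{lemma}\label{lem_poincare}
The elements of $K$ are bounded. For every section $u$ on $R_Y$, there is $v\in K$ with $\sup_{R_Y}|u-v|\le C\sup_{R_Y}|Du|$.
\end{lemma}

\begin{proof}
Choose a $T_{ss}$-stable splitting $\bigoplus W_k$ of the monodromy weight filtration with $NW_k\subset W_{k-2}$. By the Hodge norm estimates, the Hodge metric at $iy$ is comparable to $\sum y^k|w_k|^2$, uniformly in $y\ge1$. These estimates are due to Schmid \cite{Sch}; for complex variations they follow from the convergence of the rescaled period map \cite[\S2]{SS}. As $K\subset\bigoplus_{k\le0}W_k$, its elements are bounded.

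In the metric at $iY$, the operator $N$ has norm $O(1/Y)$, and it has a partial inverse of degree $2$ and norm $O(Y)$. On the eigenspaces of $T_{ss}$ with eigenvalue different from $1$, the operator $(T-1)^{-1}$ is a polynomial in $N$, hence bounded. On the remaining eigenspace, $T-1$ is $N$ times an invertible polynomial in $N$. Thus, at $iY$,
\[
\operatorname{dist}(w,K)\le CY|(T-1)w|.
\]
Since $\Psi$ is bounded, $D$-parallel transport along paths of bounded length distorts the metric by a bounded factor. The horocycle through $iY$ has length $1/Y$, so $|(T-1)u(iY)|\le CY^{-1}\sup|Du|$. Hence some $v\in K$ satisfies the required bound at $iY$. The bound extends to $R_Y$, which has bounded diameter.
\end{proof}

For a bounded section $u$ on the cusp, put $\osc_u(Y):=\inf_{v\in K}\sup_{y\ge Y}|u-v|$.

\begin{lemma}\label{lem_osc}
There is $\eta<1$ such that $\osc_u(2Y)\le\eta\osc_u(Y)$ whenever $u$ is bounded and $Lu=0$ on $\{y\ge Y\}$.
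\end{lemma}

\begin{proof}
After subtracting an element of $K$ and rescaling, it suffices to show that $|u|\le1$ implies $\osc_u(2Y)\le\eta$. Let $m=\sup_{R_{2Y}}|Du|$. Lemma~\ref{lem_poincare} and the maximum principle give $\osc_u(2Y)\le Cm$.

Now lift to the half-plane $\{y>Y\}$. By \eqref{eq_kato}, the non-negative function $1-|u|^2$ dominates the Green potential of $|Du|^2$. On the box $\{|x|\le Y,\ 3Y/2\le y\le5Y\}$, the Green function is bounded below by a positive constant, by scale invariance. Interior estimates for the elliptic system $Da=0$, $D^*a=0$, applied to $a=Du$, show that the integral of $|Du|^2$ over the box is at least a constant times $m^2$. Hence $1-|u|^2\ge cm^2$ on $\{y=2Y\}$, with $c>0$. By the maximum principle,
\[
\osc_u(2Y)\le\min\bigl(Cm,\sqrt{1-cm^2}\bigr),
\]
and the right side is bounded away from $1$ uniformly in $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_linear} for punctured curves]
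Choose $\delta>0$ with $2^{-\delta}>\eta$ for all cusps.

(1) We have seen that $L$ is injective on $\cB$. By the open mapping theorem, it remains to solve $Lu=\varphi$ for $\varphi\in\cR^0$. We may assume that $\varphi$ has pure degree and that $|\varphi|\le y^{-\delta}$.

Hardy's inequality gives $\|u\|_{L^2}\le2\|\nabla u\|_{L^2}$ for $u$ with compact support in a cusp. Together with Rellich's lemma and the absence of flat sections, this shows that $L$ is coercive on $L^2$. So there is a solution $u\in L^2$, of the same degree as $\varphi$. Put $C_\delta=1/(\delta+\delta^2)$. By \eqref{eq_kato}, the function $|u|+C_\delta y^{-\delta}$ is subharmonic on the cusps. It is square integrable for $y^{-2}dx\,dy$, so the mean value inequality shows that it is $o(y)$. By the maximum principle, $u$ is bounded.

On a cusp, solve $Lu'=\varphi$ on $\{Y\le y\le Y'\}$ with zero boundary values, and let $Y'\to\infty$ along a subsequence. The same subharmonicity gives $|u'|\le C_\delta Y^{-\delta}$. Applying Lemma~\ref{lem_osc} to $u-u'$, we get
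\[
\osc_u(2Y)\le\eta\osc_u(Y)+2C_\delta Y^{-\delta}.
\]
Iteration gives $\osc_u(Y)=O(Y^{-\delta})$. The Schauder estimates, applied to $u$ and to $u-v$ for suitable $v\in K$, now show that $u\in C^{2,1/2}$ and $Du\in\cC$. The forms $\nabla u$, $[\theta,u]$ and $[\theta^*,u]$ are the components of $Du$ of three different degrees. Hence $u\in\cB$.

(2) On a curve, $\square(u\omega_0)=(\square u)\omega_0$ and $\Ds(u\omega_0)=iD'u$. By (1), the formula
\[
Ha:=a-D''\square^{-1}\Ds a-\Ds\square^{-1}D''a
\]
defines a bounded projection onto $\cH$ which preserves weights and satisfies the stated estimate. For $a\in\cH$ we have $0=\Ds a=-i\Lambda_0D'a$, so $D'a=0$. It follows that $Da=0$ and $D^*a=0$.

Finally, we show that $\cH$ injects into the finite-dimensional de Rham cohomology of $W$. Suppose that $a=Dw\in\cH$. Apply Lemma~\ref{lem_poincare} to $w$, and the maximum principle to the resulting $v\in K$. This gives
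\[
\sup_{R_Y}|w|\le\sup_{y=Y}|w|+CY^{-\delta}.
\]
Summing over $Y=2^k$ shows that $w$ is bounded. Since $Lw=D^*a=0$, we conclude that $w=0$.
\end{proof}

\end{document}
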